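\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\case}[2]{\medskip\noindent\textbf{Case #1} (#2).\ }

\title{Classification of Hamilton-Jacobi separation in orthogonal coordinates with diagonal Ricci tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if the geodesic Hamilton-Jacobi equation separates in orthogonal coordinates and the Ricci tensor is diagonal in them (the Robertson condition), then the whole curvature operator is diagonal. This holds for smooth metrics of any dimension and signature. The classification which Rajaratnam and McLenaghan obtained by assuming diagonal curvature therefore describes every metric whose Helmholtz equation separates orthogonally. We go on to determine the orthogonally separable Einstein metrics in all dimensions. We also extend the Kalnins-Eisenhart-Miller (KEM) separation theorem to Riemannian symmetric spaces of arbitrary rank: orthogonal separation occurs only on local products of spaces of constant curvature, and only in products of KEM coordinates. Lastly, an irreducible Riemannian Einstein space with special holonomy has no orthogonal separable coordinates.
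\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{RM14a}, Rajaratnam and McLenaghan found the orthogonally separable metrics which have \emph{diagonal curvature}, that is, which satisfy $R_{jiik}=0$ for all distinct $i,j,k$. From this they derived the KEM separation theorem, according to which the orthogonal separable coordinates on a space of constant curvature are built recursively from concircular tensors. They closed by asking for other spaces in which orthogonal separable coordinates must have diagonal curvature, and they pointed out that a diagonal Ricci tensor is necessary for it.

The latter condition is classical. By the work of Robertson \cite{Rob28} and Eisenhart \cite{Eis34} (see \cite{BCR02} for a modern account), the Helmholtz equation $\Delta\psi=E\psi$ separates multiplicatively in given orthogonal coordinates exactly when the Hamilton-Jacobi equation separates and $R_{jk}=0$ for $j\neq k$. This is the \emph{Robertson condition}. Every Einstein space satisfies it. In dimension $n$ it asks only that a sum of $n-2$ curvature components vanish, where diagonal curvature asks this of each summand.

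In this article we show that for separable coordinates the two conditions are nevertheless equivalent. This allows us to classify orthogonal separation for the Helmholtz equation on arbitrary spaces, and for the Hamilton-Jacobi equation on Einstein spaces and on Riemannian symmetric spaces.

We now recall what is known. For $n=3$ the sum has a single term, so the equivalence is trivial. For $n=4$ the separable systems of the Helmholtz equation were listed by Boyer, Kalnins and Miller \cite{BoKM78}. In arbitrary dimension, B{\l}aszak, Doma\'nski, Sergyeyev and Szablikowski \cite[Theorem~4.2]{BDSS13} considered a particular family of separation relations, and showed that within it only the Benenti class satisfies the Robertson condition. We know of no earlier treatment of general St\"ackel metrics for $n\geq5$.

For spaces of constant curvature, the list of Kalnins, Miller and Reid \cite{KMR84,Kal86} was put in explicit form and proved complete in all signatures by Bolsinov, Konyaev and Matveev \cite{BKM25}. Bolsinov, Dullin, Matveev and Nikolayevsky \cite{BDMN25}, extending the work of Gauduchon and Moroianu \cite{GM20}, proved that the remaining Riemannian symmetric spaces of rank one have no orthogonal coordinates at all, and left higher rank for future study. We settle orthogonal separation in every rank.

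The next two subsections give the necessary definitions and the precise statements.

\subsection{Separable coordinates, concircular tensors and KEM coordinates}

Throughout, $(M,g)$ is a $C^\infty$ pseudo-Riemannian manifold of dimension $n\geq2$ with Levi-Civita connection $\nabla$. It is \emph{Einstein} if $\Ric=\lambda g$ with $\lambda$ constant. In real orthogonal coordinates we write
\[
g=\sum_{i=1}^n g_i\,\dd x_i^2,\qquad \gamma_{ji}=\partial_j\log|g_i|\quad(j\neq i).
\]
No summation convention is used. The coordinates, and the diagonal metric $g$, are called \emph{separable} if the geodesic Hamilton-Jacobi equation has an additively separated complete integral. This is equivalent to the Levi-Civita equations \cite{LC04,Eis34}
\begin{subequations}\label{eq:LC}
\begin{align}
\partial_i\gamma_{ji}&=-\gamma_{ji}\gamma_{ij},\label{eq:LCa}\\
\partial_k\gamma_{ji}&=\gamma_{ji}\gamma_{ki}-\gamma_{ji}\gamma_{kj}-\gamma_{ki}\gamma_{jk},\label{eq:LCb}
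\end{align}
\end{subequations}
in which the indices are distinct.

\begin{definition}
A point of the coordinate domain is \emph{regular} if each $\gamma_{ji}$ is either non-zero there or identically zero nearby.
\end{definition}

The regular points form an open dense set.

A symmetric tensor $L$ is \emph{concircular} if
\begin{equation}\label{eq:CT}
\nabla_kL_{ij}=\alpha_ig_{jk}+\alpha_jg_{ik}
\end{equation}
for some covector $\alpha$, which is then $\frac12\dd\operatorname{tr}L$. A diagonalizable concircular tensor which is not a multiple of $g$ provides one coordinate for each simple eigenvalue, and one factor of a warped product for each multiple eigenvalue. \emph{KEM coordinates} are obtained by repeating this construction on the factors until none is left \cite{RM14b}. We will use the KEM separation theorem in the following form: near regular points, orthogonal separable coordinates on a space of constant curvature are KEM coordinates (\cite[Theorem~1.3]{RM14a} together with \cite[Theorem~6.8]{RM14b}).

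\subsection{Orthogonally separable metrics with diagonal Ricci tensor}

Our main result holds for each pair of indices separately and needs no regularity assumption.

\begin{theorem}[Diagonal Curvature Theorem]\label{thm:main}
Let $(x_i)$ be orthogonal separable coordinates and let $j\neq k$. If $R_{jk}=0$ on an open set, then $R_{jiik}=0$ on that set for every $i$. In particular, orthogonal separable coordinates satisfy the Robertson condition if and only if they have diagonal curvature.
\end{theorem}

Three types of metric occur in the resulting classification. In each of them $g^1,\dots,g^p$ are diagonal metrics in disjoint groups of the coordinates, each depending on its own group only. We call them the \emph{fibres}, denote the dimension of $g^I$ by $d_I$, and write $i\in I$ when $x_i$ is a coordinate of $g^I$. First there are the \emph{product metrics}
\begin{equation}\label{eq:A}
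g=\sum_{I=1}^p g^I\qquad(p\geq2).
\end{equation}
Next there are the \emph{warped products over an interval}
\begin{equation}\label{eq:B}
g=\varepsilon\,\dd x_1^2+\sum_{I=1}^p\rho_I(x_1)^2g^I\qquad(p\geq1),
\end{equation}
where $\varepsilon=\pm1$, $\rho_I>0$ and $\rho_I'\neq0$. Last there are the \emph{warped products over a Benenti metric}
\begin{equation}\label{eq:C}
g=\sum_{a=1}^m\frac{\chi'(x_a)}{F_a(x_a)}\,\dd x_a^2+\sum_{I=1}^p\chi(e_I)\,g^I,\qquad
\chi(s)=\prod_{a=1}^m(s-x_a)\qquad(m\geq2,\ p\geq0),
\end{equation}
where the $e_I$ are distinct constants and the $F_a$ are nowhere vanishing functions of one variable. These forms are always understood up to a permutation of the coordinates and a reparametrization of each one. They are the forms found in \cite{RM14a} under the assumption of diagonal curvature.

\begin{theorem}[Helmholtz Separation Theorem]\label{thm:helm}
A diagonal metric is separable and satisfies the Robertson condition if and only if near each regular point it has one of the forms \eqref{eq:A}, \eqref{eq:B}, \eqref{eq:C}, with fibres which are separable and satisfy the Robertson condition.
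\end{theorem}

A regular point of $g$ is regular for each fibre, and a one-dimensional fibre is subject to no condition. Hence the theorem produces all of these metrics in finitely many steps. The same is true of the next one, in which a one-dimensional fibre counts as Einstein with constant $0$.

\begin{theorem}[Einstein Separation Theorem]\label{thm:ein}
A diagonal metric is separable and satisfies $\Ric=\lambda g$ if and only if near each regular point it has one of the forms \eqref{eq:A}, \eqref{eq:B}, \eqref{eq:C}, each fibre $g^I$ is separable and Einstein with some constant $\lambda_I$, and the corresponding condition below holds.
\begin{enumerate}
\item For \eqref{eq:A}: $\lambda_I=\lambda$ for all $I$.
\item For \eqref{eq:B}: with $h_I=\rho_I'/\rho_I$ and $H=\sum_Id_Ih_I$,
\begin{subequations}\label{eq:ODE}
\begin{align}
\varepsilon(h_I'+Hh_I)&=\lambda_I\rho_I^{-2}-\lambda\qquad(I=1,\dots,p),\label{eq:ODEa}\\
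\varepsilon\Big(H^2-\sum_Id_Ih_I^2\Big)&=\sum_Id_I\lambda_I\rho_I^{-2}-(n-2)\lambda.\label{eq:ODEb}
\end{align}
\end{subequations}
The second equation need only be imposed at one value of $x_1$.
\item For \eqref{eq:C}: all the $F_a$ are restrictions of one polynomial $P(s)$ of degree at most $m+1$, whose coefficient of $s^{m+1}$ is $-4\lambda/(n-1)$, and for all $I$
\begin{equation}\label{eq:Pcond}
P(e_I)=0,\qquad\lambda_I=-\tfrac14(d_I-1)P'(e_I).
\end{equation}
\end{enumerate}
\end{theorem}

For fibres of constant curvature, \eqref{eq:Pcond} reduces to the condition on the labelled forests of \cite[Theorem~1.1]{BKM25}. The system \eqref{eq:ODE} is the familiar Einstein equation for a multiply warped product. The main content of the theorem is that there are no other solutions.

Reducible symmetric spaces need not be Einstein, but we will show that in Riemannian signature the Robertson condition holds on them anyway. This leads to the following extension of the KEM separation theorem.

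\begin{theorem}[KEM Separation Theorem for symmetric spaces]\label{thm:sym}
Let $(M,g)$ be a connected locally symmetric space which is either Riemannian, or Einstein of arbitrary signature. Then $M$ admits orthogonal separable coordinates on some open set if and only if it is locally a product of one or more spaces of constant curvature. Near each regular point, any such coordinate system is a product of KEM coordinate systems on spaces of constant curvature.
\end{theorem}

\begin{theorem}\label{thm:hol}
Let $(M,g)$ be a connected Riemannian Einstein manifold whose restricted holonomy group is irreducible. If $M$ admits orthogonal separable coordinates on some open set, then this group is $SO(n)$.
\end{theorem}

Thus for $n>2$ there is no orthogonal separation on locally irreducible K\"ahler-Einstein spaces, including Calabi-Yau and hyperk\"ahler spaces. There is none on spaces with holonomy $G_2$, $Spin(7)$ or $Sp(k)Sp(1)$, $k\geq2$, either.

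The article is arranged as follows. Section~\ref{sec:prelim} collects curvature formulas and reduces the Robertson condition to a functional equation in two variables. In Section~\ref{sec:class} we solve that equation, which is the main new step, and deduce Theorems~\ref{thm:main} and~\ref{thm:helm}. Theorem~\ref{thm:ein} is proved in Section~\ref{sec:ein}, and Theorems~\ref{thm:sym} and~\ref{thm:hol} in Section~\ref{sec:sym}.

\section{Preliminary results}\label{sec:prelim}

The material in this section is essentially classical \cite{Eis34}, and we put it in the form needed later. All arguments are local, so we work on a coordinate box. Our conventions are
\[
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad
R_{ijkl}=g(R(\partial_i,\partial_j)\partial_k,\partial_l),\qquad
R_{jk}=\sum_i\frac{R_{jiik}}{g_i},
\]
and $K_{ij}=R_{ijji}/(g_ig_j)$ denotes the sectional curvature of a coordinate plane. In orthogonal coordinates the only Christoffel symbols which can be non-zero are
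\begin{equation}\label{eq:Chr}
\Gamma^i_{ii}=\tfrac12\partial_i\log|g_i|,\qquad
\Gamma^i_{ij}=\Gamma^i_{ji}=\tfrac12\gamma_{ji},\qquad
\Gamma^j_{ii}=-\frac{g_i}{2g_j}\gamma_{ji}\qquad(j\neq i).
\end{equation}
Curvature components with four distinct indices vanish, and for distinct $i,j,k$
\[
R_{jiik}=-\tfrac14g_i\left(2\partial_k\gamma_{ji}+\gamma_{ji}\gamma_{ki}-\gamma_{ji}\gamma_{kj}-\gamma_{ki}\gamma_{jk}\right).
\]
For separable coordinates, \eqref{eq:LCb} turns this into Eisenhart's formulas
\begin{equation}\label{eq:Eis}
R_{jiik}=-\tfrac34g_i\,\partial_k\gamma_{ji},\qquad
R_{jk}=-\tfrac34\sum_{i\neq j,k}\partial_k\gamma_{ji}.
\end{equation}

We first restrict a separable metric to a coordinate surface.

\begin{proposition}\label{prop:two}
Let the coordinates be separable and let $j\neq k$. Fix the values of all coordinates other than $x=x_j$ and $y=x_k$. Then there are positive functions $u_0$ and $u_i$, $i\neq j,k$, each of the form $a(x)-b(y)$, such that
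\[
\gamma_{jk}=\partial_x\log u_0,\qquad\gamma_{kj}=\partial_y\log u_0,\qquad|g_i|=\frac{u_0}{u_i}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:LCa}, both $\partial_k\gamma_{jk}$ and $\partial_j\gamma_{kj}$ equal $-\gamma_{jk}\gamma_{kj}$. So a positive function $u_0$ with the stated logarithmic derivatives exists, and
\[
\frac{\partial_x\partial_yu_0}{u_0}=\partial_k\gamma_{jk}+\gamma_{jk}\gamma_{kj}=0.
\]
Put $u_i=u_0/|g_i|$. Then by \eqref{eq:LC}
\begin{align*}
\frac{\partial_x\partial_yu_i}{u_i}
&=\partial_k\gamma_{jk}-\partial_k\gamma_{ji}+(\gamma_{jk}-\gamma_{ji})(\gamma_{kj}-\gamma_{ki})\\
&=-\partial_k\gamma_{ji}+\gamma_{ji}\gamma_{ki}-\gamma_{ji}\gamma_{kj}-\gamma_{ki}\gamma_{jk}=0.\qedhere
\end{align*}
\end{proof}

We will also need two identities for the derivative of a diagonal curvature tensor.

\begin{proposition}\label{prop:Bianchi}
In orthogonal coordinates with diagonal curvature, for distinct $i,j,k$,
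\begin{align}
\nabla_iR_{ikkj}&=\tfrac12g_ig_k\gamma_{ji}(K_{jk}-K_{ik}),\label{eq:nablaR}\\
2\,\partial_jK_{ik}&=\gamma_{ji}(K_{jk}-K_{ik})+\gamma_{jk}(K_{ji}-K_{ik}).\label{eq:Bianchi}
\end{align}
\end{proposition}

\begin{proof}
A component $R_{abcd}$ vanishes unless $\{a,b\}=\{c,d\}$. Hence
\[
\nabla_iR_{ikkj}=-\Gamma^j_{ii}R_{jkkj}-\Gamma^i_{ij}R_{ikki},
\]
which is \eqref{eq:nablaR}. For the same reason
\[
\nabla_jR_{ikki}=\partial_jR_{ikki}-(\gamma_{ji}+\gamma_{jk})R_{ikki}=g_ig_k\,\partial_jK_{ik}.
\]
The second Bianchi identity $\nabla_jR_{ikki}=\nabla_iR_{ikkj}+\nabla_kR_{kiij}$ now gives \eqref{eq:Bianchi}.
\end{proof}

Finally, let $T=\sum_it_ig_i\,\dd x_i^2$ be any diagonal tensor. By \eqref{eq:Chr}, the only components of $\nabla T$ which can be non-zero are
\begin{equation}\label{eq:nablaT}
\nabla_jT_{ii}=g_i\,\partial_jt_i\quad(\text{all }i,j),\qquad
\nabla_iT_{ij}=\nabla_iT_{ji}=\tfrac12g_i\gamma_{ji}(t_j-t_i)\quad(i\neq j).
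\end{equation}
It follows that a diagonal tensor with eigenfunctions $\ell_i$ is concircular if and only if
\begin{equation}\label{eq:diagCT}
\ell_i=\ell_i(x_i),\qquad(\ell_k-\ell_i)\gamma_{ki}=\ell_k'\quad(k\neq i).
\end{equation}
Likewise $T$ is a Killing tensor if and only if $\partial_it_i=0$ and $\partial_jt_i=(t_i-t_j)\gamma_{ji}$ for $j\neq i$. The conditions for complete integrability of this linear system are \eqref{eq:LC} \cite{Eis34}. So in separable coordinates there is a diagonal Killing tensor with any prescribed eigenvalues at a given point.

\section{Classification of orthogonal separable coordinates with diagonal Ricci tensor}\label{sec:class}

By \eqref{eq:Eis} and Proposition~\ref{prop:two}, the equation $R_{jk}=0$ says that the product of the $n-2$ functions $u_i$ equals $u_0^{n-2}$, up to factors depending on one variable.

Here is the idea of the solution. Suppose that all the functions were algebraic. Then each $u_i$ could vanish only along curves on which $u_0$ vanishes, apart from lines parallel to the axes. Along such a curve a function $a(x)-b(y)$ vanishes to order at most one. Since $u_0^{n-2}$ vanishes to order $n-2$ and there are only $n-2$ factors, every $u_i$ must vanish. So all the functions have the same zeros, which forces them to agree up to factors of one variable.

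Our functions are merely smooth, and they have no zeros on their domain. We therefore carry out the count in the fields which they generate, where embeddings take the place of zeros.

\begin{proposition}\label{prop:rigid}
Let $N\geq1$ and let $X,Y$ be open intervals. For $i=0,\dots,N$ let $a_i\in C^\infty(X)$ and $b_i\in C^\infty(Y)$ be real functions such that $u_i=a_i(x)-b_i(y)$ vanishes nowhere on $X\times Y$. Put
\[
w_i=\partial_x\partial_y\log|u_i|=\frac{a_i'(x)\,b_i'(y)}{(a_i(x)-b_i(y))^2}.
\]
If $w_1+\dots+w_N=Nw_0$ on $X\times Y$, then $w_i=w_0$ for every $i$.
\end{proposition}

\begin{proof}
Integrating the hypothesis gives nowhere vanishing smooth functions $f$ and $h$ with
\begin{equation}\label{eq:prod}
\prod_{i=1}^N\big(a_i(x)-b_i(y)\big)=f(x)h(y)\big(a_0(x)-b_0(y)\big)^N.
\end{equation}
It suffices to prove the conclusion on some subrectangle. Indeed, applying this to every subrectangle gives the conclusion on a dense set, and then everywhere by continuity.

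Let $\mathcal A$ be the unital $\CC$-algebra of functions on $X$ generated by $a_0,\dots,a_N,f$. Let $\mathcal B$ be the one on $Y$ generated by $b_0,\dots,b_N,h$.

\begin{claim}
After shrinking $X$ and $Y$, both $\mathcal A$ and $\mathcal B$ are integral domains.
\end{claim}

\begin{proof}[Proof of claim]
For a non-empty open subinterval $X'$, consider the ideal of complex polynomials in $N+2$ variables which vanish on $(a_0,\dots,a_N,f)(X')$. The polynomial ring is Noetherian, so this family of ideals has a maximal member. Replace $X$ by a subinterval giving such a member. The ideal can only grow when the interval shrinks, so an element of $\mathcal A$ which vanishes on a subinterval is now zero. If $\phi\psi=0$ in $\mathcal A$ and $\phi\neq0$, then $\psi$ vanishes on a subinterval, and so $\psi=0$. The same argument applies to $\mathcal B$.
\end{proof}

In particular, a non-constant element of $\mathcal A$ or $\mathcal B$ is transcendental over $\CC$. Let $E$ be the fraction field of $\mathcal A$, a finitely generated extension of $\CC$. Let $\Omega\supset\mathcal B$ be an algebraically closed field of infinite transcendence degree over $\CC$.

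The natural map from $\mathcal A\otimes_\CC\mathcal B$ to functions on $X\times Y$ is injective, so \eqref{eq:prod} is an identity in $\mathcal A\otimes_\CC\mathcal B$. Consequently, for every $\CC$-algebra homomorphism $\sigma$ from $E$ to $\Omega$ or to the power series ring $\Omega[[t]]$,
\begin{equation}\label{eq:prodsigma}
\prod_{i=1}^N\big(\sigma(a_i)-b_i\big)=\sigma(f)\,h\,\big(\sigma(a_0)-b_0\big)^N,
\end{equation}
and $\sigma(f)h$ is a unit. For $i=0,\dots,N$ define
\[
Z_i=\{\,\CC\text{-embeddings }\sigma:E\to\Omega\ \text{ such that }\ \sigma(a_i)=b_i\,\}.
\]
Equation \eqref{eq:prodsigma} shows that $Z_i\subseteq Z_0$ for every $i$.

\begin{claim}\label{cl:nonempty}
$Z_i\neq\emptyset$ if and only if $a_i$ and $b_i$ are both non-constant.
\end{claim}

\begin{proof}[Proof of claim]
If both are non-constant, then $a_i\mapsto b_i$ defines an embedding $\CC(a_i)\to\Omega$, which extends to $E$ by the choice of $\Omega$. If $\sigma(a_i)=b_i$ and one of $a_i,b_i$ is constant, then the other is the same constant. This contradicts $u_i\neq0$.
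\end{proof}

\begin{claim}\label{cl:rational}
If $\emptyset\neq Z_i\subseteq Z_l$, then there is a rational function $r$ over $\CC$ with $a_l=r(a_i)$ and $b_l=r(b_i)$.
\end{claim}

\begin{proof}[Proof of claim]
Take $\sigma\in Z_i$, and let $\theta$ be an automorphism of $\Omega$ which fixes $\CC(b_i)$ pointwise. Both $\sigma$ and $\theta\sigma$ belong to $Z_i$, hence to $Z_l$. So $\theta(b_l)=\theta\sigma(a_l)=b_l$. Since $\Omega$ is algebraically closed of characteristic zero, the elements fixed by all such $\theta$ are exactly those of $\CC(b_i)$. Thus $b_l=r(b_i)$ for some $r$. Then $\sigma(a_l)=r(b_i)=\sigma(r(a_i))$, and $\sigma$ is injective.
\end{proof}

\case{1}{$Z_0=\emptyset$}
Every $Z_i$ is empty. By Claim~\ref{cl:nonempty}, $w_i=0$ for $i=0,\dots,N$.

\case{2}{$Z_0\neq\emptyset$}
Now $a_0$ is transcendental, so $E$ has a $\CC$-derivation $\delta$ with $\delta a_0=1$. Take any $\sigma\in Z_0$. By the Leibniz rule,
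\[
\sigma_t(e)=\sum_{\nu\geq0}\sigma(\delta^\nu e)\frac{t^\nu}{\nu!}
\]
defines a homomorphism $E\to\Omega[[t]]$, and $\sigma_t(a_0)-b_0=t$. So for $\sigma_t$ the right side of \eqref{eq:prodsigma} has order exactly $N$ in $t$.

Consider the factor $\sigma_t(a_i)-b_i$ on the left. If $\sigma\notin Z_i$, it has order $0$. If $\sigma\in Z_i$, then $\emptyset\neq Z_i\subseteq Z_0$, and Claim~\ref{cl:rational} gives $a_0=r_i(a_i)$ with $r_i$ rational. Hence $1=r_i'(a_i)\,\delta a_i$, so $\delta a_i\neq0$ and the factor has order exactly $1$. The $N$ orders add up to $N$, and therefore $\sigma\in Z_i$ for all $i$.

This proves that $Z_0\subseteq Z_i$. Claim~\ref{cl:rational} now gives a rational function $s_i$ with $a_i=s_i(a_0)$ and $b_i=s_i(b_0)$. As $a_0=r_i(s_i(a_0))$ and $a_0$ is transcendental, $r_i\circ s_i$ is the identity. So $s_i$ has degree one, say $s_i(z)=(c_1z+c_2)/(c_3z+c_4)$ with $c_1c_4-c_2c_3=1$.

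The relation $(c_3a_0+c_4)a_i=c_1a_0+c_2$ holds in $\mathcal A$, that is, pointwise on $X$. It shows that $c_3a_0+c_4$ has no zero, and the same is true of $c_3b_0+c_4$. Thus
\[
a_i'=\frac{a_0'}{(c_3a_0+c_4)^2},\qquad
b_i'=\frac{b_0'}{(c_3b_0+c_4)^2},\qquad
u_i=\frac{u_0}{(c_3a_0+c_4)(c_3b_0+c_4)},
\]
and so $w_i=w_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n\geq3$ and $i\neq j,k$. Take a box on which $R_{jk}=0$, and apply Proposition~\ref{prop:two} to any $(x_j,x_k)$-surface in it. On that surface $\partial_k\gamma_{ji}=w_0-w_i$. The second formula in \eqref{eq:Eis} gives $\sum_{i\neq j,k}w_i=(n-2)w_0$. By Proposition~\ref{prop:rigid}, each $w_i$ equals $w_0$. The first formula in \eqref{eq:Eis} then gives $R_{jiik}=0$.
\end{proof}

\begin{remark}
The implication does not hold pointwise. The metric
\[
\dd x_1^2+\dd x_2^2+\frac{\dd x_3^2}{1+x_1+x_2}+\frac{\dd x_4^2}{1+x_1-x_2}
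\]
is separable. Its Ricci tensor is diagonal along the hypersurface $x_2=0$, but $R_{1332}$ vanishes nowhere.
\end{remark}

Theorem~\ref{thm:helm} now follows from the classification in \cite{RM14a}. We include a short derivation of that classification, which also shows that it is valid near every regular point. The ordering of the indices used in it underlies the connecting coordinates of \cite{RM14a} and the graphs of \cite{Kal86,BKM25}.

\begin{proof}[Proof of Theorem~\ref{thm:helm}]
By Theorem~\ref{thm:main} and \eqref{eq:Eis}, separability and the Robertson condition together amount to \eqref{eq:LCa} and, for distinct $i,j,k$,
\begin{subequations}\label{eq:sys}
\begin{align}
\partial_k\gamma_{ji}&=0,\label{eq:sysa}\\
\gamma_{ji}\gamma_{ki}&=\gamma_{ji}\gamma_{kj}+\gamma_{ki}\gamma_{jk}.\label{eq:sysb}
\end{align}
\end{subequations}
Assume these equations on a box around a regular point, so small that each $\gamma_{ji}$ vanishes identically or nowhere. Write $j\preceq i$ if $j=i$ or $\gamma_{ji}\neq0$. Equation \eqref{eq:sysb} has two immediate consequences. If $k\preceq j\preceq i$, then $k\preceq i$. If $j\preceq i$ and $k\preceq i$, then $j\preceq k$ or $k\preceq j$.

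Number the coordinates so that $1$ is minimal, meaning that $i\preceq1$ implies $1\preceq i$. Put $C=\{i:1\preceq i\}$. By the two properties above, whenever $j\preceq i$ and one of $i,j$ lies in $C$, so does the other.

\case{1}{$C$ is a proper subset of the indices}
Then $\gamma_{ji}=0$ whenever exactly one of $i,j$ is in $C$. So $g$ has the form \eqref{eq:A}.

\medskip
In the remaining cases $\gamma_{1i}\neq0$ for all $i\neq1$. We will use \eqref{eq:sysb} with $j=1$, which reads
\begin{equation}\label{eq:j1}
\gamma_{ki}(\gamma_{1i}-\gamma_{1k})=\gamma_{1i}\gamma_{k1}.
\end{equation}

\case{2}{$\gamma_{k1}=0$ for all $k\neq1$}
Then $g_1$ depends only on $x_1$. By \eqref{eq:LCa} and \eqref{eq:sysa}, so does each $\gamma_{1i}$. Put two indices $i,k\neq1$ in the same group if $\gamma_{1i}$ and $\gamma_{1k}$ are the same function. By \eqref{eq:j1}, $\gamma_{ki}=0$ when $i$ and $k$ are in different groups. This gives \eqref{eq:B}, with $2\rho_I'/\rho_I=\gamma_{1i}$ for $i\in I$.

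\case{3}{$\gamma_{21}\neq0$, after renumbering}
By \eqref{eq:sysa} and Proposition~\ref{prop:two} there are functions $\ell_1(x_1)$ and $\ell_2(x_2)$ with $\gamma_{12}=\ell_1'/(\ell_1-\ell_2)$ and $\gamma_{21}=\ell_2'/(\ell_2-\ell_1)$. For $i>2$ we have $2\preceq1\preceq i$. So we may divide \eqref{eq:sysb} for $(j,k)=(1,2)$ by $\gamma_{1i}\gamma_{2i}$, which gives
\[
\ell_1-\frac{\ell_1'}{\gamma_{1i}}=\ell_2-\frac{\ell_2'}{\gamma_{2i}}.
\]
The left side depends only on $x_1,x_i$ and the right side only on $x_2,x_i$. Their common value is thus a function $\ell_i(x_i)$. Using \eqref{eq:LCa}, we obtain for all $i\neq1$
\[
\gamma_{1i}=\frac{\ell_1'}{\ell_1-\ell_i},\qquad
\gamma_{i1}=-\partial_i\log|\gamma_{1i}|=\frac{\ell_i'}{\ell_i-\ell_1}.
\]
Substituting these in \eqref{eq:j1} shows that \eqref{eq:diagCT} holds for all $k\neq i$.

By the formula for $\gamma_{i1}$, each $\ell_i'$ vanishes identically or nowhere. Number the non-constant functions $\ell_1,\dots,\ell_m$, where $m\geq2$, and take them as the coordinates $x_1,\dots,x_m$. Group the other indices by the constant value $e_I$ of $\ell_i$. Then \eqref{eq:diagCT} says that $\gamma_{ai}=1/(x_a-\ell_i)$ for $a\leq m$, and that $\gamma_{ki}=0$ for $k\in I$ and $i\notin I$. Hence $g_a/\chi'(x_a)$ depends only on $x_a$, while for $i\in I$ the quotient $g_i/\chi(e_I)$ depends only on the coordinates in $I$. This is \eqref{eq:C}.

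\medskip
For the converse, let $g$ have one of the three forms. If $i$ and $j$ lie in one fibre, then $\gamma_{ji}$ is the corresponding quantity of that fibre. So those of the equations \eqref{eq:LCa} and \eqref{eq:sys} whose indices all lie in one fibre are the equations of the fibre. The other $\gamma_{ji}$ are zero for \eqref{eq:A}. For \eqref{eq:B} they are zero except that $\gamma_{1i}=2\rho_I'/\rho_I$ for $i\in I$. For \eqref{eq:C} they equal $\ell_j'/(\ell_j-\ell_i)$, where $\ell_a=x_a$ and $\ell_i=e_I$ for $i\in I$. With these values the remaining equations hold identically. They therefore hold at all regular points, and everywhere by continuity.
\end{proof}

\section{Einstein Spaces}\label{sec:ein}

In this section we prove Theorem~\ref{thm:ein}. A diagonal Einstein metric has diagonal Ricci tensor. By Theorems~\ref{thm:main} and~\ref{thm:helm} we may thus assume, for both directions of the proof, that $g$ has one of the three forms and that $g$ and its fibres are separable with diagonal curvature. The Einstein condition is then
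\begin{equation}\label{eq:ri}
r_i:=\sum_{k\neq i}K_{ik}=\lambda\qquad(i=1,\dots,n).
\end{equation}
We write $K^I_{ik}$ and $r_i^I$ for the same quantities computed from $g^I$. For the product \eqref{eq:A} we have $r_i=r_i^I$, which proves the first part of the theorem.

For \eqref{eq:B}, the curvature formulas for warped products \cite[Chapter~7]{ON83} give
\[
r_1=-\varepsilon\sum_Id_I(h_I'+h_I^2),\qquad
r_i=r_i^I\rho_I^{-2}-\varepsilon(h_I'+Hh_I)\quad(i\in I).
\]
Since $r_i^I$ is independent of $x_1$, the equations $r_i=\lambda$ for $i\in I$ hold if and only if the $r^I_i$ equal a common constant $\lambda_I$ which satisfies \eqref{eq:ODEa}. Assume this for all $I$, and let $\Theta$ be the right side of \eqref{eq:ODEb} minus the left side. Summing \eqref{eq:ODEa} with weights $d_I$ gives $\Theta=\lambda-r_1$. Differentiating $\Theta$ and using \eqref{eq:ODEa} gives $\Theta'=-2H\Theta$. This proves the second part.

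The third part is the following proposition.

\begin{proposition}
Put $\kappa=\lambda/(n-1)$. The metric \eqref{eq:C} satisfies \eqref{eq:ri} if and only if all the $F_a$ equal one polynomial $P(s)=-4\kappa s^{m+1}+c_1s^m+c_0s^{m-1}+\cdots$, the fibres are Einstein, and \eqref{eq:Pcond} holds.
\end{proposition}

\begin{proof}
The indices $a,b,c$ run from $1$ to $m$. Put $\ell_a=x_a$, and $\ell_i=e_I$ for $i\in I$. By \eqref{eq:diagCT}, the diagonal tensor $L$ with these eigenfunctions satisfies \eqref{eq:CT} with $\alpha=\frac12\sum_a\dd x_a$. Let $A_i=-\nabla_i\alpha_i/g_i$. For $i\neq j$, the expression $\nabla_i\nabla_jL_{ij}-\nabla_j\nabla_iL_{ij}$ equals $g_ig_j(A_j-A_i)$ by \eqref{eq:CT}, and $g_ig_j(\ell_j-\ell_i)K_{ij}$ by the Ricci identity. Thus
\begin{equation}\label{eq:KA}
(\ell_i-\ell_j)K_{ij}=A_i-A_j.
\end{equation}
To compute the $A_i$, set
\[
q_b=\frac1{g_b}=\frac{F_b(x_b)}{\chi'(x_b)},\qquad U=\sum_bq_b,\qquad V(s)=\sum_b\frac{q_b}{x_b-s}.
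\]
We have $A_i=\frac12\sum_b\Gamma^b_{ii}/g_i$, and $\partial_aq_b=q_b/(x_b-x_a)$ for $b\neq a$. So \eqref{eq:Chr} yields
\begin{equation}\label{eq:Aexp}
A_a=-\tfrac14\partial_aU,\qquad A_i=-\tfrac14V(e_I)\quad(i\in I).
\end{equation}

The first claim below is a case of a known property of concircular tensors on Einstein spaces, which comes from the theory of geodesically equivalent metrics (see \cite{KM09} and the work of Mike\v{s} cited there). In our setting it has a short direct proof.

\begin{claim}\label{cl:null}
If \eqref{eq:ri} holds, then $K_{ai}=\kappa$ for all $a\leq m$ and all $i\neq a$.
\end{claim}

\begin{proof}[Proof of claim]
For $n=2$ this is \eqref{eq:ri}, so let $n\geq3$. Fix $a$ and write $\delta_i=x_a-\ell_i=1/\gamma_{ai}$ for $i\neq a$. For distinct $i,k\neq a$, equation \eqref{eq:KA} gives
\begin{equation}\label{eq:three}
\delta_iK_{ai}-\delta_kK_{ak}=(\delta_i-\delta_k)K_{ik}.
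\end{equation}
This says that the two terms on the right of \eqref{eq:Bianchi}, for $j=a$, are equal. Hence
\begin{equation}\label{eq:dK}
\delta_i\,\partial_aK_{ik}=K_{ak}-K_{ik},\qquad\delta_k\,\partial_aK_{ik}=K_{ai}-K_{ik}.
\end{equation}
Summing the first of these over $k\neq a,i$ gives $\delta_i\,\partial_a(r_i-K_{ai})=r_a-r_i=0$. So $\partial_aK_{ai}=0$ for all $i\neq a$. Differentiating \eqref{eq:three} with respect to $x_a$ now gives
\[
(\delta_i-\delta_k)\,\partial_aK_{ik}=K_{ai}-K_{ak}.
\]
By \eqref{eq:dK} the left side also equals $K_{ak}-K_{ai}$. Thus the $n-1$ curvatures $K_{ai}$ are equal, and their sum is $\lambda$.
\end{proof}

Let $\tau_1=\sum_ax_a$ and $\tau_2=\sum_{a\leq b}x_ax_b$. Recall that $\sum_bx_b^\nu/\chi'(x_b)$ is $0$ for $0\leq\nu\leq m-2$, and equals $1,\tau_1,\tau_2$ for $\nu=m-1,m,m+1$ respectively.

\begin{claim}\label{cl:poly}
If $K_{ab}=\kappa$ for all $a\neq b$, then all the $F_a$ equal one polynomial $P$ of the stated form.
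\end{claim}

\begin{proof}[Proof of claim]
This is classical (cf.\ \cite{Eis34,Kal86}). Put $W=U+4\kappa\tau_2$. By \eqref{eq:KA} and \eqref{eq:Aexp}, the derivative $\partial_aW=\partial_aU+4\kappa(x_a+\tau_1)$ is the same for all $a$. So $W=\varphi(\tau_1)$ for a function $\varphi$ of one variable.

Now $W$ is a sum of terms $G(x_c)/\chi'(x_c)$. After multiplication by $x_1-x_2$, each such term is annihilated by $\partial_1\partial_2$. For $c=1,2$ the product is independent of one of the two variables, and for $c>2$ one uses
\[
\frac{x_1-x_2}{(x_c-x_1)(x_c-x_2)}=\frac1{x_c-x_1}-\frac1{x_c-x_2}.
\]
Thus $0=\partial_1\partial_2[(x_1-x_2)W]=(x_1-x_2)\varphi''$, and $W=c_1\tau_1+c_0$ with constants $c_1,c_0$.

The functions $G_b(s)=F_b(s)+4\kappa s^{m+1}-c_1s^m-c_0s^{m-1}$ therefore satisfy $\sum_bG_b(x_b)/\chi'(x_b)=0$. This means that the Lagrange polynomial through the $m$ points $(x_b,G_b(x_b))$ has degree at most $m-2$. It is then determined by any $m-1$ of these points, so it does not change when any one $x_b$ varies. Hence it is a fixed polynomial, and every $G_b$ equals it.
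\end{proof}

In view of the two claims, we may assume in both directions that $F_a=P$ for all $a$. Then $U=-4\kappa\tau_2+c_1\tau_1+c_0$. With $\mu=c_1-4\kappa\tau_1$, the partial fraction expansion of $P/\chi$ reads
\begin{equation}\label{eq:V}
V(s)=\mu-4\kappa s-\frac{P(s)}{\chi(s)}.
\end{equation}
So \eqref{eq:Aexp} becomes
\[
A_a=\kappa x_a-\frac\mu4,\qquad A_i=\kappa e_I-\frac\mu4+\frac{P(e_I)}{4\chi(e_I)}\quad(i\in I).
\]
By \eqref{eq:KA} and Claim~\ref{cl:null}, the conditions $P(e_I)=0$ are necessary. Assume them. Then \eqref{eq:KA} gives $K_{ij}=\kappa$ unless $i$ and $j$ lie in one fibre. For distinct $i,k\in I$, the Gauss equation for a fibre of a warped product and \eqref{eq:V} give
\begin{equation}\label{eq:Kfibre}
K_{ik}=\frac{K^I_{ik}}{\chi(e_I)}-\frac14\sum_b\frac{q_b}{(x_b-e_I)^2}
=\frac{K^I_{ik}}{\chi(e_I)}-\frac{V'(e_I)}4
=\kappa+\frac{K^I_{ik}+\frac14P'(e_I)}{\chi(e_I)}.
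\end{equation}
Consequently
\[
r_a=\lambda,\qquad r_i=\lambda+\frac{r_i^I+\frac14(d_I-1)P'(e_I)}{\chi(e_I)}\quad(i\in I).
\]
So \eqref{eq:ri} holds exactly when each fibre is Einstein with the constant in \eqref{eq:Pcond}.
\end{proof}

This completes the proof of Theorem~\ref{thm:ein}.

\begin{remark}
Einstein metrics of dimension at most three have constant curvature. By \eqref{eq:Kfibre}, an Einstein metric of the form \eqref{eq:C} therefore has constant curvature if $n\leq5$. For $n=6$ it need not: take $m=2$ and the fibre $S^2\times S^2$.
\end{remark}

\begin{remark}
The KEM separation theorem as stated for constant curvature fails for Einstein spaces, because of \eqref{eq:B}. Consider the Schwarzschild metric $\dd r^2/f-f\,\dd t^2+r^2g_{S^2}$ with $f=1-1/r$, in the usual coordinates. In \eqref{eq:diagCT}, every eigenfunction other than $\ell_r$ must be constant. A non-trivial solution would then make both $f$ and $r^2$ affine functions of $\ell_r$, which is impossible. The Kasner metrics and B\"ohm's inhomogeneous Einstein metrics on spheres \cite{Boh98} are further solutions of \eqref{eq:ODE}.
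\end{remark}

\section{Symmetric Spaces and Special Holonomy}\label{sec:sym}

Our first goal is the Robertson condition for symmetric spaces which are not Einstein. We need a property of their Killing tensors. The decomposition by bidegree in its proof is the one used for Killing tensors on products in \cite{HMS16,MN24}.

\begin{proposition}\label{prop:Kill}
Let $T$ be a Killing $2$-tensor on an open subset of a Riemannian locally symmetric space, and let $S$ be the Ricci operator. Then $(\nabla_{Sv}T)(v,v)=0$ for every tangent vector $v$.
\end{proposition}

\begin{proof}
We use the following standard facts \cite{Hel78}. Locally the space is a product of a flat factor and irreducible symmetric spaces $M_1,\dots,M_r$ of compact or non-compact type. Each $M_l$ is Einstein and has a semisimple Lie algebra $\mathfrak g_l$ of Killing fields. Every geodesic of $M_l$ is translated along itself by the flow of an element $X\in\mathfrak g_l$ for which $\operatorname{ad}X$ is semisimple. Such an $X$ is diagonalizable over $\CC$ in every finite-dimensional representation of $\mathfrak g_l$.

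The vector $Sv$ is a linear combination of the components of $v$ along $M_1,\dots,M_r$. So it is enough to write the space as $M_1\times M'$ and $v=(w,w')$, and to prove that $(\nabla_wT)(v,v)=0$. Let $c$ be the geodesic of $M_1$ with $\dot c(0)=w$, and put
\[
v_s=(\dot c(s),w'),\qquad\phi(s)=T(v_s,v_s).
\]
Since $v_s$ is parallel, we have to show that $\phi'(0)=0$.

Regard $T$ as a function on the tangent bundle, and split it as $T_{20}+T_{11}+T_{02}$ by its degrees in $w$ and $w'$. Let $D_1$ and $D_2$ be the geodesic sprays of $M_1$ and $M'$, which commute. Separating degrees in the Killing equation $(D_1+D_2)T=0$ gives
\[
D_1T_{20}=0,\qquad D_1T_{11}=-D_2T_{20},\qquad D_1T_{02}=-D_2T_{11}.
\]
Hence $D_1^3T=0$. As $v_s$ is an integral curve of $D_1$, the function $\phi$ is a polynomial.

On the other hand, the Killing $2$-tensors on a connected open set form a finite-dimensional space, on which $\mathfrak g_1$ acts by Lie derivatives. Choose $X\in\mathfrak g_1$ as above whose flow carries $v$ to $v_s$. For small $s$ we have $\phi(s)=(e^{s\mathcal L_X}T)(v,v)$, which is a linear combination of exponentials $e^{\beta s}$ with $\beta\in\CC$. A polynomial of this form is constant.
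\end{proof}

\begin{proposition}\label{prop:symRob}
Orthogonal separable coordinates on a Riemannian locally symmetric space satisfy the Robertson condition.
\end{proposition}

\begin{proof}
Fix a point and an index $j$. Take the diagonal Killing tensor $T$ whose eigenvalues at this point are $t_j=1$ and $t_i=0$ for $i\neq j$. Let $v$ be a vector at the point with $v^j=0$. By \eqref{eq:nablaT} and Proposition~\ref{prop:Kill},
\[
0=(\nabla_{Sv}T)(v,v)=-\frac1{g_j}\Big(\sum_{k\neq j}R_{jk}v^k\Big)\Big(\sum_{i\neq j}g_i\gamma_{ji}(v^i)^2\Big).
\]
One of the two factors must be the zero polynomial in $v$. Thus, for $k\neq j$, all the $\gamma_{ji}$ vanish on the open set where $R_{jk}\neq0$. By \eqref{eq:Eis}, $R_{jk}=0$ on that set, so it is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Take orthogonal separable coordinates on $M$. They satisfy the Robertson condition, either because $g$ is Einstein or by Proposition~\ref{prop:symRob}. By Theorems~\ref{thm:main} and~\ref{thm:helm} they have diagonal curvature, and near a regular point $g$ has one of the three forms.

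For \eqref{eq:B} and \eqref{eq:C} we have $\gamma_{1i}\neq0$ for all $i\neq1$. Since $\nabla R=0$, equation \eqref{eq:nablaR} with $j=1$ gives $K_{1k}=K_{ik}=K_{1i}$ for all distinct $i,k\neq1$. So the curvature operator is a multiple of the identity. It is parallel, and hence $g$ has constant curvature.

For \eqref{eq:A}, each fibre is again locally symmetric and separable with diagonal curvature, so the argument can be repeated on it. By induction on the dimension, the coordinate system is a product of orthogonal separable systems on spaces of constant curvature. These are KEM coordinates by the KEM separation theorem. Any two points of a connected locally symmetric space have isometric neighbourhoods, so $M$ is locally such a product everywhere.

Conversely, spaces of constant curvature have orthogonal separable coordinates, and a product of separable metrics is separable.
\end{proof}

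\begin{proof}[Proof of Theorem~\ref{thm:hol}]
We may assume that $n\geq3$. A Riemannian Einstein metric is real analytic \cite{DK81}, so its restriction to any connected open set has the same holonomy algebra as $M$ \cite[Chapter~II, Section~10]{KN63}. We regard the holonomy algebras as a parallel subbundle $\mathfrak h$ of $\Lambda^2TM\cong\mathfrak{so}(TM)$. It contains the image of the curvature operator.

Let $E_i$ be the unit vector along $\partial_i$. By Theorem~\ref{thm:main} the curvature operator is diagonal in the basis $E_j\wedge E_k$. By irreducibility it is not identically zero on the chart. So $K_{jk}\neq0$ on some connected open set for some $j,k$, and there $\xi=E_j\wedge E_k$ is a section of $\mathfrak h$. This section is not parallel, since its plane would then be holonomy invariant. Choose a point $o$ and an index $i$ with $\nabla_i\xi\neq0$ at $o$. This bivector lies in $\mathfrak h_o$.

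By \eqref{eq:Chr}, $\nabla_iE_l$ is a multiple of $E_i$ for $l\neq i$, and $\nabla_iE_i$ is orthogonal to $E_i$. Whether or not $i\in\{j,k\}$, it follows that $\nabla_i\xi=\eta\wedge\zeta$, with $\zeta$ in the plane of $\xi$ and $\eta$ orthogonal to that plane. Thus $\xi$ and $\nabla_i\xi$ generate the Lie algebra $\Lambda^2\operatorname{span}(E_j,E_k,\eta)\cong\mathfrak{so}(3)$.

Let $V\subseteq T_oM$ be a subspace of largest dimension with $\Lambda^2V\subseteq\mathfrak h_o$, so that $\dim V\geq3$. As a module over $\mathfrak{so}(V)=\Lambda^2V$,
\[
\Lambda^2T_oM=\Lambda^2V\oplus(V\otimes V^\perp)\oplus\Lambda^2V^\perp.
\]
The middle summand is a sum of copies of the absolutely irreducible module $V$, and the last is trivial. The submodule $\mathfrak h_o$ contains the first summand. It is therefore of the form $\Lambda^2V\oplus(V\otimes V')\oplus\mathfrak h'$, with $V'\subseteq V^\perp$ and $\mathfrak h'\subseteq\Lambda^2V^\perp$. A non-zero $z\in V'$ would give $\Lambda^2(V\oplus\R z)\subseteq\mathfrak h_o$, against the choice of $V$. So $V'=0$ and $\mathfrak h_o$ preserves $V$. By irreducibility, $V=T_oM$.
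\end{proof}

\section{Conclusion}

For orthogonal separable coordinates, diagonal curvature has turned out to be the same as the Robertson condition. This answers the first question raised at the end of \cite{RM14a}: such coordinates have diagonal curvature on every Einstein space and on every Riemannian locally symmetric space, and on an arbitrary space they have it exactly when they also separate the Helmholtz equation. For Einstein spaces the resulting classification is explicit apart from the ordinary differential equations \eqref{eq:ODE}. For Riemannian symmetric spaces it reduces to the list in \cite{Kal86,BKM25}.

Two problems remain. The first is Theorem~\ref{thm:sym} for indefinite symmetric spaces which are not Einstein. Their isometry algebras can be solvable, and then the proof of Proposition~\ref{prop:Kill} does not apply. The second is non-orthogonal separation on Einstein spaces. In contrast to the case of Riemannian spaces of constant curvature, it cannot be reduced to orthogonal separation, as the complex projective spaces show \cite{BDMN25}. One would need a version of Proposition~\ref{prop:rigid} in which the product of the $u_i$ is replaced by the determinant of a matrix $A(x)-B(y)$.

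\phantomsection
\addcontentsline{toc}{section}{References}
\begin{thebibliography}{BDMN25}

\bibitem[BCR02]{BCR02} S.~Benenti, C.~Chanu and G.~Rastelli, Remarks on the connection between the additive separation of the Hamilton-Jacobi equation and the multiplicative separation of the Schr\"odinger equation.~I, \emph{J. Math. Phys.} 43 (2002), 5183--5222.

\bibitem[BDSS13]{BDSS13} M.~B{\l}aszak, Z.~Doma\'nski, A.~Sergyeyev and B.~M.~Szablikowski, Integrable quantum St\"ackel systems, \emph{Phys. Lett. A} 377 (2013); arXiv:1305.5686.

\bibitem[B\"oh98]{Boh98} C.~B\"ohm, Inhomogeneous Einstein metrics on low-dimensional spheres and other low-dimensional spaces, \emph{Invent. Math.} 134 (1998), 145--176.

\bibitem[BDMN25]{BDMN25} A.~Bolsinov, H.~R.~Dullin, V.~S.~Matveev and Y.~Nikolayevsky, On separation of variables for symmetric spaces of rank~1, arXiv:2504.04999.

\bibitem[BKM25]{BKM25} A.~V.~Bolsinov, A.~Yu.~Konyaev and V.~S.~Matveev, Orthogonal separation of variables for spaces of constant curvature, \emph{Forum Math.} 37 (2025); arXiv:2212.01605.

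\bibitem[BoKM78]{BoKM78} C.~P.~Boyer, E.~G.~Kalnins and W.~Miller, Jr., Separable coordinates for four-dimensional Riemannian spaces, \emph{Comm. Math. Phys.} 59 (1978), 285--302.

\bibitem[DK81]{DK81} D.~M.~DeTurck and J.~L.~Kazdan, Some regularity theorems in Riemannian geometry, \emph{Ann. Sci. \'Ecole Norm. Sup.} 14 (1981), 249--260.

\bibitem[Eis34]{Eis34} L.~P.~Eisenhart, Separable systems of St\"ackel, \emph{Ann. of Math.} 35 (1934), 284--305.

\bibitem[GM20]{GM20} P.~Gauduchon and A.~Moroianu, Non-existence of orthogonal coordinates on the complex and quaternionic projective spaces, \emph{J. Geom. Phys.} 155 (2020), 103770.

\bibitem[HMS16]{HMS16} K.~Heil, A.~Moroianu and U.~Semmelmann, Killing and conformal Killing tensors, \emph{J. Geom. Phys.} 106 (2016); arXiv:1512.03734.

\bibitem[Hel78]{Hel78} S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

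\bibitem[Kal86]{Kal86} E.~G.~Kalnins, \emph{Separation of Variables for Riemannian Spaces of Constant Curvature}, Longman, 1986.

\bibitem[KMR84]{KMR84} E.~G.~Kalnins, W.~Miller, Jr. and G.~J.~Reid, Separation of variables for complex Riemannian spaces of constant curvature.~I, \emph{Proc. Roy. Soc. London Ser. A} 394 (1984), 183--206.

\bibitem[KM09]{KM09} V.~Kiosak and V.~S.~Matveev, Complete Einstein metrics are geodesically rigid, \emph{Comm. Math. Phys.} 289 (2009), 383--400.

\bibitem[KN63]{KN63} S.~Kobayashi and K.~Nomizu, \emph{Foundations of Differential Geometry}, Vol.~I, Interscience, 1963.

\bibitem[LC04]{LC04} T.~Levi-Civita, Sulla integrazione della equazione di Hamilton-Jacobi per separazione di variabili, \emph{Math. Ann.} 59 (1904), 383--397.

\bibitem[MN24]{MN24} V.~S.~Matveev and Y.~Nikolayevsky, Killing tensors on reducible spaces, arXiv:2401.07620.

\bibitem[ON83]{ON83} B.~O'Neill, \emph{Semi-Riemannian Geometry with Applications to Relativity}, Academic Press, 1983.

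\bibitem[RM14a]{RM14a} K.~Rajaratnam and R.~G.~McLenaghan, Classification of Hamilton-Jacobi separation in orthogonal coordinates with diagonal curvature, \emph{J. Math. Phys.} 55 (2014), 083521; arXiv:1404.2565.

\bibitem[RM14b]{RM14b} K.~Rajaratnam and R.~G.~McLenaghan, Killing tensors, warped products and the orthogonal separation of the Hamilton-Jacobi equation, \emph{J. Math. Phys.} 55 (2014), 013505; arXiv:1404.3161.

\bibitem[Rob28]{Rob28} H.~P.~Robertson, Bemerkung \"uber separierbare Systeme in der Wellenmechanik, \emph{Math. Ann.} 98 (1928), 749--752.

\end{thebibliography}
\end{document}
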